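# Optimal maximum-norm convergence of the Galerkin method for convection–diffusion problems with characteristic layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unstabilised $Q_p$ Galerkin method on Shishkin-type meshes is stable in the maximum norm, uniformly in the diffusion parameter, for a two-dimensional convection–diffusion problem with exponential and characteristic layers. The degree $p$ is arbitrary and the coefficients are variable. Under the usual type of solution decomposition, the pointwise error on the Shishkin mesh is $O((N^{-1}\ln N)^{p+1})$ for odd $p$ and $O(N^{-p})$ for even $p$. Both bounds hold on the whole domain, and both are sharp. We also prove optimal convergence in the balanced norm for every $p$, and determine the exact order of supercloseness.

## 1. Introduction

Consider
$$-\varepsilon\Delta u-bu_x+cu=f\ \text{ in }\Omega=(0,1)^2,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}$$
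with $b\ge\beta>0$, $c+\frac12b_x\ge\gamma>0$ and $0<\varepsilon\le1$. The solution has an exponential layer at $x=0$ and characteristic layers at $y=0,1$. Let $u^N$ be the $Q_p$ Galerkin solution on a layer-adapted mesh with $N$ cells in each direction.

**Previous results.** Convergence of order $p$ in the energy norm, uniformly in $\varepsilon$, is known [9]. So is supercloseness of order two for $p=1$ [8]. Cheng and Stynes [4] obtained the $L^2$ rate $(N^{-1}\ln N)^{p+1}$ for the local discontinuous Galerkin method. Franz [6] left three a priori questions open. To my knowledge, the best results on them are as follows.

1. *Maximum norm.* Monotone difference schemes for (1.1) converge uniformly with order almost one [2, 13]. For finite elements, Zhang, Mei and Chen [16] obtained order almost $7/4$ for the bilinear streamline-diffusion method, away from the characteristic layers. Roos [14] writes that for finite element methods in 2D "it is unrealistic to hope for uniform convergence in the maximum norm on very non-regular meshes".
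2. *Balanced norm.* The energy norm does not see characteristic layers. In a norm that does, Franz and Roos [10] proved the rate $N^{-1}(\ln N)^{3/2}$ for a modified bilinear streamline-diffusion method. The Galerkin method and all higher degrees remained open.
3. *Supercloseness.* Computations suggest order $p+1$ for the higher-order Galerkin method [6, 11]. The order given in [11], for odd $p$ and exponential layers, is $p+\frac14$.

**What is new.** We settle all three questions for the Galerkin method and every $p$. The main result is a maximum-norm stability theorem that assumes nothing about $u$. It yields optimal pointwise and balanced-norm estimates. The conjectured uniform supercloseness of order $p+1$ turns out to be false for every $p\ge2$. The true uniform order is $p$ for even $p$ and $p+\frac12$ for odd $p\ge3$. Order $p+1$ does hold for odd $p$ when $\varepsilon\lesssim N^{-2}$.

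**Method and credit.** We combine two one-dimensional resolvent estimates by a contour integral, as in the Da Prato–Grisvard theory of operator sums [5]. Coefficients are frozen as in Franz and Kopteva's analysis of the continuous Green's function [7]. The convective derivative is measured in a dual norm, following Verfürth [15]. The use of a streamline projection for the balanced norm comes from [10]. Maximum-norm resolvent estimates are known under mesh restrictions [3]; we prove one for arbitrary one-dimensional meshes. An odd–even effect for continuous elements is known for pure transport [1].

## 2. Setting and results

Fix $p\ge1$ and $b,c\in C^{p+2}(\bar\Omega)$ independent of $\varepsilon$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\varepsilon$ and $N$. Throughout, $N$ is divisible by 4 and $N\ge N_0$, where $N_0$ is independent of $\varepsilon$. The $L^2$ norm, on $(0,1)$ or on $\Omega$, is $\|\cdot\|$.

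### The mesh

We use the Shishkin-type meshes of [6]. Fix $\sigma\ge p+\frac32$ and assume, as usual,
$$\lambda_x=\sigma\varepsilon\beta^{-1}\ln N\le\tfrac12,\qquad \lambda_y=\sigma\sqrt\varepsilon\ln N\le\tfrac14 .$$
Let $\phi$ increase from $\phi(0)=0$ to $\phi(\frac12)=\ln N$, and set
$$x_i=\sigma\varepsilon\beta^{-1}\phi(i/N)\quad(i\le N/2),\qquad y_j=1-y_{N-j}=\sigma\sqrt\varepsilon\,\phi(2j/N)\quad(j\le N/4).$$
These nodes define the *fine* cells. The intervals $[\lambda_x,1]$ and $[\lambda_y,1-\lambda_y]$ are each divided into $N/2$ equal *coarse* cells. The cell widths are $h_i=x_i-x_{i-1}$ and $k_j=y_j-y_{j-1}$, and $H\simeq N^{-1}$ is the coarse width in $x$.

Put $\delta=N^{-1}\max|(e^{-\phi})'|\ge N^{-1}$. We assume
$$1\lesssim\phi'\lesssim N,\qquad \delta\lesssim N^{-1}\ln N,\qquad k_j\lesssim N^{-1}.$$
The Shishkin mesh, $\phi(t)=2t\ln N$, always satisfies this, with $\delta=2N^{-1}\ln N$. The Bakhvalov–Shishkin mesh satisfies it for $\varepsilon\lesssim N^{-2}$, with $\delta\le2N^{-1}$.

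All cells have $k_j\gtrsim\sqrt\varepsilon/N$. Fine cells satisfy (cf. [6, §2.2])
$$h_i\lesssim\varepsilon\min\{1,\delta e^{\beta x_{i-1}/(\sigma\varepsilon)}\},\qquad k_j\lesssim\sqrt\varepsilon\min\{1,\delta e^{y_{j-1}/(\sigma\sqrt\varepsilon)}\}, \tag{2.1}$$
and symmetrically near $y=1$. They also satisfy $h_i\lesssim\sqrt\varepsilon\max_jk_j\lesssim\sqrt\varepsilon/N$.

### The method

Let $X,Y\subset H^1_0(0,1)$ be the continuous piecewise polynomials of degree $p$ on the two meshes, and let $V=X\otimes Y$. The Galerkin solution $u^N\in V$ satisfies
$$a(u^N,w)=(f,w)\quad(w\in V),\qquad a(v,w)=\varepsilon(\nabla v,\nabla w)+(cv-bv_x,w).$$
The energy norm and the balanced norm are
$$|||v|||^2=\varepsilon\|\nabla v\|^2+\|v\|^2,\qquad |||v|||_b^2=\varepsilon\|v_x\|^2+\sqrt\varepsilon\|v_y\|^2+\|v\|^2 .$$
We have $a(v,v)\gtrsim|||v|||^2$ on $H_0^1(\Omega)$.

Let $\Pi$ be the cellwise $L^2$ projection onto degree $p-1$. Let $I$ be the interpolant in $x$ that preserves nodal values and satisfies $(Iv)'=\Pi v'$. Equivalently, $I$ preserves nodal values and cell moments up to degree $p-2$, so it is $L^\infty$-stable on each cell. Let $R$ be the same operator in $y$. Then $\pi=RI$ is the vertex-edge-cell interpolant of [6].

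For $\mu\ge1$, $z\in X$ and a functional $F$ on $X$, define
$$\|z\|_{E,\mu}^2=\varepsilon\|z'\|^2+\mu\|z\|^2,\qquad \|F\|_{*,\mu}=\sup_{0\ne w\in X}\frac{|\langle F,w\rangle|}{\|w\|_{E,\mu}} .$$
Functions act as functionals through the $L^2$ pairing. We omit $\mu$ when $\mu=1$. Finally, put
$$\|z\|_W=\|z\|_E+\|z'\|_*,\qquad \varrho=\max\{\sqrt\varepsilon,N^{-1}\},\qquad \|z\|_\sharp=\|z\|_\infty+\varrho^{1/2}\|z\|_W .$$

### Results

**Theorem 1 (stability).** Let $\chi\in V$ satisfy
$$a(\chi,w)=(g,w)+\int_0^1\langle r(y),w(\cdot,y)\rangle\,dy+\varepsilon(K,w_y)\qquad(w\in V), \tag{2.2}$$
where each $r(y)$ is a functional on $X$. Then
$$\sup_y\|\chi(\cdot,y)\|_\sharp\lesssim\sup_y\|g(\cdot,y)\|+\ln N\,\sup_y\big(\|r(y)\|_*+\sqrt\varepsilon\,\|K(\cdot,y)\|\big).$$
In particular, $\|u^N\|_{L^\infty(\Omega)}\lesssim\|f\|_{L^\infty(\Omega)}$.

By duality, the discrete Green's function $\mathcal G$ of any point satisfies $\|\mathcal G\|_{L^1}\lesssim1$ and $\|\mathcal G_y\|_{L^1}\lesssim\varepsilon^{-1/2}\ln N$.

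Convergence rates require information on $u$. Let $d(y)=\min\{y,1-y\}$ and $m_j(y)=1+\varepsilon^{-j/2}e^{-d(y)/\sqrt\varepsilon}$.

**Hypothesis $(D_n)$.** We have $u=u_S+u_L$ with $u_S,u_L\in C^n(\bar\Omega)$ and, for $i+j\le n$,
$$|\partial_x^i\partial_y^ju_S|\lesssim m_j(y),\qquad |\partial_x^i\partial_y^ju_L|\lesssim\varepsilon^{-i}e^{-\beta x/\varepsilon}m_j(y).$$

This follows from the standard decomposition $u=v+w_1+w_2+w_{12}$ of [6, Assumption 2.1], taken to order $n$, with $u_S=v+w_2$. Such decompositions are proved for constant coefficients and smooth compatible data in [12]. For variable coefficients and high order they are the customary hypothesis; see the discussion in [4].

Put
$$e_N=\delta^{p+1}\ \text{ for odd }p,\qquad e_N=N^{-p}\ \text{ for even }p.$$
In both cases $\delta^{p+1}\lesssim e_N$.

**Theorem 2 (maximum norm).**

(a) Under $(D_{p+2})$, we have $\|u-u^N\|_{L^\infty(\Omega)}\lesssim e_N\ln N$.

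(b) Assume $(D_{p+4})$ and $\|\partial_y^jf(\cdot,y)\|\lesssim m_j(y)$ for $j\le p+1$. Then
$$\|u-u^N\|_{L^\infty(\Omega)}\lesssim e_N+N^{-(p+1)}\ln N .$$
On the Shishkin mesh this is $O((N^{-1}\ln N)^{p+1})$ for odd $p$ and $O(N^{-p})$ for even $p$.

**Theorem 3 (balanced norm).** Under $(D_{p+2})$, we have $|||u-u^N|||_b\lesssim\delta^p$ for every $p\ge1$.

**Theorem 4 (supercloseness and sharpness).** Assume $(D_{p+2})$.

(a) We have $\|u-u^N\|\lesssim e_N$. For even $p$, $|||\pi u-u^N|||\lesssim N^{-p}$. For odd $p$,
$$|||\pi u-u^N|||\lesssim\delta^{p+1}+N^{-(p+1)}\min\{\sqrt\varepsilon N,\varepsilon^{-1/2}\}\lesssim N^{-(p+1/2)} .$$

(b) Suppose that $|\partial_x^{p+1}u|\gtrsim1$ on a fixed rectangle $Q\Subset\Omega$ for all small $\varepsilon$.

- If $p$ is even and $\varepsilon\le N^{-2}$, then $\|u-u^N\|\gtrsim N^{-p}$ and $\|\pi u-u^N\|\gtrsim N^{-p}$.
- If $p\ge3$ is odd and $\varepsilon=N^{-1}$, then $|||\pi u-u^N|||\gtrsim N^{-(p+1/2)}$ on the Shishkin mesh.

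All these hypotheses hold for $b=1$, $c=\frac12$ and the test solution of [6],
$$u=\Big(\cos\frac{\pi x}2-\frac{e^{-x/\varepsilon}-e^{-1/\varepsilon}}{1-e^{-1/\varepsilon}}\Big)\frac{(1-e^{-y/\sqrt\varepsilon})(1-e^{-(1-y)/\sqrt\varepsilon})}{1-e^{-1/\sqrt\varepsilon}} .$$
So Theorem 2(b) is sharp on the Shishkin mesh. For even $p$ this follows from Theorem 4(b). For odd $p$, no polynomial of degree $p$ approximates $e^{-x/\varepsilon}$ on the first cell better than a constant times $(h_1/\varepsilon)^{p+1}$.

## 3. The streamline direction

Define $L_y$ by
$$\langle L_yz,w\rangle=a_y(z,w)=\varepsilon(z',w')+\big(c(\cdot,y)z-b(\cdot,y)z',w\big).$$
Then $a_y(z,z)\ge\varepsilon\|z'\|^2+\gamma\|z\|^2$ on $X$. In Sections 3–5 we complexify the spaces and extend all forms bilinearly.

**Lemma 1.** For $z\in X$, $\psi\in W^{1,\infty}(0,1)$ and $\mu\ge1$,
$$\|\psi z'\|_{*,\mu}\lesssim\|\psi\|_{W^{1,\infty}}\big(\|z'\|_{*,\mu}+\|z\|\big),\qquad \|z'\|_{*,\mu}\lesssim\|b(\cdot,y)z'\|_{*,\mu}+\|z\| .$$

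*Proof.* Let $w\in X$ and $\|\psi\|_{W^{1,\infty}}\le1$. Local stability of $I$ and $(Iv)'=\Pi v'$ give $\|I(\psi w)\|_{E,\mu}\lesssim\|w\|_{E,\mu}$.

On cell $i$ we have $(1-I)(\psi w)=(1-I)\big((\psi-\psi(x_i))w\big)$. Its $L^2$ norm there is at most $Ch_i$ times that of $w$. An inverse inequality gives
$$\int_0^1|z'|\,|(1-I)(\psi w)|\lesssim\|z\|\|w\|.$$
The first claim follows by splitting $\psi w$ in $(z',\psi w)$. For the second, split $w/b$ in $(z',w)=(bz',w/b)$. ∎

Together with coercivity, Lemma 1 gives
$$\|L_yz\|_*\simeq\|z\|_W,\qquad \|(\partial_y^nL_y)z\|_*\lesssim\|z\|_W\quad(n\le p+1). \tag{3.1}$$

The next lemma takes the place of a discrete maximum principle.

**Lemma 2.** Uniformly in $\mu\ge1$, every $z\in X$ satisfies
$$\|z\|_\infty\lesssim\|z\|_{E,\mu}+\|z'\|_{*,\mu}.$$
In particular, $\|z\|_\infty\lesssim\|z\|_W$.

*Proof.* We may take $z$ real and the right-hand side equal to 1. If $\varepsilon\mu\ge1$, then $\|z\|_\infty^2\le2\|z\|\|z'\|\le1$. So assume $\varepsilon\mu<1$.

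Let $D=(0,1)$ if $\mu H\le1$, and $D=(0,\lambda_x)$ otherwise. Outside $D$, an inverse inequality gives $|z|\lesssim H^{-1/2}\|z\|\le1$. All cells in $D$ have width $\lesssim1/\mu$.

*A flux function.* Choose $r\in X$ with
$$(z',w)=\varepsilon(r',w')+\mu(r,w)\qquad(w\in X).$$
Then $\|r\|_{E,\mu}\le1$. Let $\Phi'=\mu r$, with the constant chosen so that $z-\Phi$ has mean zero. Integration by parts gives $(z-\Phi+\varepsilon r',w')=0$ for all $w\in X$. The derivatives $w'$ are exactly the piecewise polynomials of degree $p-1$ with mean zero. Hence
$$\Pi(z-\Phi)=-\varepsilon r'. \tag{3.2}$$

*Bound for $\Phi$.* We have $\|\Phi'\|\le\mu^{1/2}$. By (3.2) and the cell widths in $D$,
$$\|\Phi\|_{L^2(D)}\lesssim\|z\|+\varepsilon\|r'\|+\mu^{-1}\|\Phi'\|\lesssim\mu^{-1/2}.$$
Let $x_*$ be the first node with $x_*\ge\varepsilon$. Then $x_*\lesssim\varepsilon$ and $x_*\le\lambda_x$. By (3.2), the mean of $\Phi$ on $(0,x_*)$ equals that of $z+\varepsilon r'$. Its modulus is $\lesssim\sqrt\varepsilon(\|z'\|+\|r'\|)\lesssim1$. Thus $|\Phi|\lesssim1$ at some point of $D$, and
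$$\|\Phi\|^2_{L^\infty(D)}\lesssim1+\|\Phi\|_{L^2(D)}\|\Phi'\|\lesssim1 .$$

*Nodal values.* Multiply (3.2) by $z'$ and integrate over $(0,x_i)$. Since $\Pi z'=z'$,
$$\tfrac12z(x_i)^2-\Phi(x_i)z(x_i)=-\int_0^{x_i}(\varepsilon r'z'+\mu rz).$$
The right-hand side has modulus at most 1. So $|z(x_i)|\lesssim1$ at all nodes of $\bar D$.

*Cell interiors.* If $h_i\le\varepsilon$, the oscillation of $z$ on cell $i$ is at most $h_i^{1/2}\|z'\|\le1$. If $h_i>\varepsilon$, then (3.2) gives $|\Pi z|\lesssim1+\varepsilon h_i^{-1/2}\|r'\|\lesssim1$ on the cell. The remainder $z-\Pi z$ is a multiple of a Legendre polynomial, so its modulus is largest at the endpoints, where it is bounded. ∎

**Lemma 3.** Fix $\vartheta<\pi/2$. Let $s$ lie in the closed sector $|\arg(s+\gamma/2)|\le\vartheta$, and let $\mu=1+|s|$. Then
$$\|(L_y+s)^{-1}F\|_\sharp\lesssim\|F\|_{*,\mu}.$$

*Proof.* Let $(L_y+s)z=F$ with $\|F\|_{*,\mu}=1$. Since $\gamma+\operatorname{Re}s\gtrsim\mu$, testing with $\bar z$ gives $\|z\|_{E,\mu}\lesssim1$. The equation then gives $\|bz'\|_{*,\mu}\lesssim1$. By Lemmas 1 and 2, $\|z'\|_{*,\mu}\lesssim1$ and $\|z\|_\infty\lesssim1$.

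It remains to show $\|z'\|_*\lesssim\varrho^{-1/2}$. If $\mu\le1/\varrho$, use $\|z'\|_*\le\mu^{1/2}\|z'\|_{*,\mu}$. Otherwise $\|z\|\lesssim\varrho^{1/2}$, and we estimate $(z',w)=-(z,w')$.

If $\varrho=\sqrt\varepsilon$, then $|(z,w')|\le\varepsilon^{-1/2}\|z\|\|w\|_E\lesssim\varrho^{-1/2}\|w\|_E$. If $\varrho=1/N$, we split at $\lambda_x$:
$$|(z,w')|\lesssim\lambda_x^{1/2}\|z\|_\infty\|w'\|+N\|z\|\|w\|\lesssim\big((\ln N)^{1/2}+N^{1/2}\big)\|w\|_E .\qquad∎$$

## 4. The crosswind direction

In this section the mesh of $Y$ is arbitrary, and $k=\max_jk_j$. For $\ell>0$ and $|\zeta|=1$, put
$$q(v,w)=\ell^2(v',w')+\zeta(v,w).$$
For $t\in[0,1]$, let $\kappa^t\in Y$ solve $q(\kappa^t,w)=w(t)$ for all $w\in Y$.

**Lemma 4.** There are $c_0\in(0,1)$ and $C$, depending only on $p$, with the following property. If $\operatorname{Re}\zeta\ge-c_0$, or if $\ell\le c_0\min_jk_j$, then $\kappa^t$ exists and
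$$\int_0^1\omega_t\,\big(|\kappa^t|+\ell|(\kappa^t)'|\big)\,dy\le C,\qquad \omega_t(y)=1+\frac{|y-t|}{\ell+k}.$$

*Proof.* Until the last step, assume either $\operatorname{Re}\zeta\ge0$ or $\ell\le c_0\min k_j$. Choose $c_0$ so that, in the second case, $\ell\|v'\|\le\frac12\|v\|$ for polynomials of degree $p$ on each cell. A subscript on $q$ restricts the integrals to a union of cells.

Let $v_1,v_2$ be piecewise polynomials on unions of cells $D_1,D_2$. Put $a_i=\ell^2\|v_i'\|^2_{D_i}$, $b_i=\|v_i\|^2_{D_i}$ and $q_i=q_{D_i}(v_i,\bar v_i)=a_i+\zeta b_i$. In both cases,
$$\operatorname{Re}(q_1\bar q_2)=a_1a_2+b_1b_2+(a_1b_2+a_2b_1)\operatorname{Re}\zeta\ \ge\ \tfrac12(a_1a_2+b_1b_2). \tag{4.1}$$
In particular, $|q_D(v,\bar v)|\ge\frac12\mathcal E_D(v)$, where $\mathcal E_D(v)=\ell^2\|v'\|_D^2+\|v\|_D^2$.

*Step 1: one cell.* Let $J$ be a cell of width $h$. A *bubble* is a polynomial of degree at most $p$ that vanishes at both ends of $J$. Call a polynomial $v$ of degree at most $p$ *harmonic* if $q_J(v,w)=0$ for all bubbles $w$. It is determined by its end values.

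If these values are bounded by 1, comparison with the linear interpolant gives $\mathcal E_J(v)\lesssim h+\ell^2/h$. It follows that $\|v\|_{L^\infty(J)}\lesssim1$: use an inverse inequality if $h\ge\ell$, and integrate $v'$ if $h<\ell$.

By reflection symmetry, the matrix of $q_J$ on harmonic functions, in terms of end values, has the form $\begin{pmatrix}\alpha&\tau\\ \tau&\alpha\end{pmatrix}$, with $\alpha\ne0$. The harmonic functions $v_\pm$ with end values $(1,\pm1)$ satisfy $q_J(v_\pm,\bar v_\pm)=2(\alpha\pm\tau)$. By (4.1),
$$|\alpha|^2-|\tau|^2=\operatorname{Re}\big((\alpha+\tau)\overline{(\alpha-\tau)}\big)\gtrsim\|v_+\|_J^2\|v_-\|_J^2\gtrsim h^2.$$
Thus $|\tau|\le|\alpha|$. If $h\ge\ell$, then $|\alpha|\lesssim h$, so $|\tau|\le\theta|\alpha|$ for some $\theta=\theta(p)<1$.

*Step 2: fluxes decrease.* Let $t$ be an interior node, and write $\kappa=\kappa^t$ and $\kappa_j=\kappa(y_j)$. For $t\le y_j<1$ there is a number $F_j$ such that
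$$q_{(y_j,1)}(\kappa,w)=F_j\,w(y_j)\qquad(w\in Y).$$
At $t$, this flux $F^+$ and its left-hand analogue $F^-$ satisfy $F^++F^-=1$. Also $\kappa(t)\ne0$, since $q(\kappa,\bar\kappa)=\overline{\kappa(t)}$. Applying (4.1) to $\kappa$ on the two sides of $t$ gives $\operatorname{Re}(F^+\overline{F^-})\ge0$. Hence $|F^\pm|\le1$.

On $J=(y_j,y_{j+1})$, with $t\le y_j$ and $y_{j+1}<1$, we have
$$F_j=\alpha\kappa_j+\tau\kappa_{j+1},\qquad -F_{j+1}=\tau\kappa_j+\alpha\kappa_{j+1}.$$
Therefore $\tau F_j=-\alpha(F_{j+1}+S\kappa_{j+1})$, where $S=(\alpha^2-\tau^2)/\alpha$.

Now $S=q_J(v,\bar v)$ for the harmonic $v$ with end values $(-\tau/\alpha,1)$, and $\|v\|_J^2\gtrsim k_{j+1}$. Also $F_{j+1}\bar\kappa_{j+1}=q_{(y_{j+1},1)}(\kappa,\bar\kappa)$. Expand $|F_{j+1}+S\kappa_{j+1}|^2$ and apply (4.1) to the cross term. With some $c_1=c_1(p)>0$, this gives
$$|\tau/\alpha|^2|F_j|^2\ge|F_{j+1}|^2+c_1k_{j+1}\|\kappa\|^2_{(y_{j+1},1)}. \tag{4.2}$$
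In particular, $|F_j|$ is nonincreasing.

*Step 3: geometric decay.* After enlarging $\theta<1$, we claim
$$|F_n|\le\theta|F_j|\qquad\text{if }t\le y_j\text{ and }y_j+4\ell\le y_n<1. \tag{4.3}$$
If some intervening cell has width at least $\ell$, this follows from Step 1 and (4.2).

Otherwise choose nodes $y_i,y_m\le y_n$ with $y_i-y_j$ and $y_m-y_i$ both in $[\ell,2\ell)$. Summing (4.2) gives
$$|F_j|^2\ge|F_i|^2+c_1\ell\|\kappa\|^2_{(y_i,1)}.$$
Let $\psi$ be the cubic on $(y_i,y_m)$ with end values $1,0$ and zero end slopes, extended by zero to the right. Since $(\kappa',(R\psi)')=(\kappa',\psi')$ on each cell,
$$F_i=q_{(y_i,1)}(\kappa,R\psi)=\int_{y_i}^{y_m}\kappa\,(\zeta R\psi-\ell^2\psi'').$$
So $|F_i|^2\lesssim\ell\|\kappa\|^2_{(y_i,1)}$, and (4.3) follows.

*Step 4: summation.* Let $T_j=\mathcal E_{(y_j,1)}(\kappa)$. We have
$$T_j\le2|F_j||\kappa_j|,\qquad |\kappa_j|^2\le T_j/\ell,\qquad |\kappa_j|^2\lesssim T_j/k_{j+1}.$$
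The second bound uses $\kappa(1)=0$, and the third is an inverse inequality. Hence $\max\{\ell,k_{j+1}\}T_j\lesssim|F_j|^2$. By Cauchy–Schwarz, the integral of $|\kappa|+\ell|\kappa'|$ is $\lesssim|F_j|$ both over $(y_j,y_j+4\ell)\cap(0,1)$ and over $(y_j,y_{j+1})$.

Let $t_0=t$. Let $t_{m+1}$ be the first node $\ge t_m+4\ell$, or 1 if there is none. The block $(t_m,t_{m+1})$ is covered by $(t_m,t_m+4\ell)$ and its last cell. By (4.3), its contribution to the unweighted integral is $\lesssim\theta^m$. On this block $\omega_t\lesssim m+1$. Summing over $m$, and arguing in the same way to the left, proves the bound when $t$ is a node.

*Step 5: arbitrary $t$.* Let $t\in J=(y_j,y_{j+1})$, and let $v_1,v_2$ be harmonic on $J$ with end values $(1,0)$ and $(0,1)$. Then
$$\kappa^t=v_1(t)\kappa^{y_j}+v_2(t)\kappa^{y_{j+1}}+\kappa_B,$$
where the bubble $\kappa_B$ satisfies $q_J(\kappa_B,w)=w(t)$ for all bubbles $w$. The coefficients $v_i(t)$ are bounded by Step 1. Moreover,
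$$\mathcal E_J(\kappa_B)\le2|\kappa_B(t)|\lesssim(\mathcal E_J(\kappa_B)/|J|)^{1/2}.$$
So $\mathcal E_J(\kappa_B)\lesssim1/|J|$, and $\kappa_B$ contributes $O(1)$.

*Step 6: enlarging the sector.* Let $-c_0\le\operatorname{Re}\zeta<0$. Then $\zeta$ is not real, so $\kappa_\zeta^t$ exists. Choose $\zeta_0=\pm\mathrm i$ with $|\zeta-\zeta_0|\le2c_0$. We have
$$\kappa_\zeta^t=\kappa_{\zeta_0}^t+(\zeta_0-\zeta)\int_0^1\kappa_\zeta^t(t')\,\kappa_{\zeta_0}^{t'}\,dt'.$$
Since $\omega_t(y)\le\omega_t(t')\omega_{t'}(y)$, the weighted integral $B$ of $\kappa^t_\zeta$ satisfies $B\le C+2c_0CB$. Decreasing $c_0$ completes the proof. ∎

## 5. Proof of Theorem 1

Let $M=\sup_y\|\chi(\cdot,y)\|_\sharp$, which is finite. Fix $y_0\in[0,1]$ and write $L=L_{y_0}$.

**The contour.** Choose $\vartheta<\pi/2$ with $\cos\vartheta=c_0$. Let $\Gamma$ be the positively oriented boundary of
$$\{s:\ |\arg(s+\gamma/2)|\le\vartheta,\ \ |s+\gamma/2|\le C_\Gamma N^2\}.$$
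Since $k_j\gtrsim\sqrt\varepsilon/N$, we can fix $C_\Gamma$ so large that:

- $\Gamma$ encloses all eigenvalues $\Lambda$ of $\varepsilon(v',w')=\Lambda(v,w)$ on $Y$;
- $(\varepsilon/|s|)^{1/2}\le c_0\min k_j$ on the circular arc of $\Gamma$.

On the two rays, $\operatorname{Re}s\le c_0|s|$. On all of $\Gamma$, $|s|\simeq\mu:=1+|s|$, and
$$\int_\Gamma\mu^{-3/2}|ds|\lesssim1,\qquad\int_\Gamma\mu^{-1}|ds|\lesssim\ln N .$$

For $s\in\Gamma$, define $G_s\in Y$ by $\varepsilon(G_s',w')-s(G_s,w)=w(y_0)$ for all $w\in Y$. Lemma 4, with $\ell^2=\varepsilon/|s|$ and $\zeta=-s/|s|$, gives
$$\int|G_s|\lesssim\frac1\mu,\qquad \sqrt\varepsilon\int|G_s'|\lesssim\frac1{\mu^{1/2}},\qquad\int|y-y_0||G_s|\lesssim\frac{\sqrt\varepsilon}{\mu^{3/2}}+\frac1{N\mu}. \tag{5.1}$$

**A representation formula.** Test (2.2) with $w=v(x)G_s(y)$, where $v\in X$. With $z_s=\int_0^1\chi(\cdot,y)G_s(y)\,dy$, we obtain
$$(L+s)z_s+\chi(\cdot,y_0)=\rho_s:=\int_0^1\Big[\big(g+r+(L-L_y)\chi\big)G_s+\varepsilon KG_s'\Big]dy$$
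as functionals on $X$.

Apply $(L+s)^{-1}$ and integrate over $\Gamma$. This inverse is holomorphic for $\operatorname{Re}s>-\gamma$, so the term $(L+s)^{-1}\chi(\cdot,y_0)$ integrates to zero. In an orthonormal eigenbasis $(\varphi_n)$ of $Y$, we have $G_s=\sum_n\varphi_n(y_0)\varphi_n/(\Lambda_n-s)$. Hence $\oint_\Gamma z_s\,ds=-2\pi\mathrm i\,\chi(\cdot,y_0)$, and
$$\chi(\cdot,y_0)=-\frac1{2\pi\mathrm i}\oint_\Gamma(L+s)^{-1}\rho_s\,ds. \tag{5.2}$$

**The estimate.** By (3.1), $\|(L-L_y)\chi(\cdot,y)\|_*\lesssim|y-y_0|\varrho^{-1/2}M$. Also $\|F\|_{*,\mu}\le\|F\|_*$, and $\|F\|_{*,\mu}\le\mu^{-1/2}\|F\|$ for $F\in L^2$. Thus (5.1) yields
$$\|\rho_s\|_{*,\mu}\lesssim\frac{\sup_y\|g\|}{\mu^{3/2}}+\frac{\sup_y(\|r\|_*+\sqrt\varepsilon\|K\|)}{\mu}+\Big(\frac{\sqrt\varepsilon}{\mu^{3/2}}+\frac1{N\mu}\Big)\varrho^{-1/2}M .$$
Insert this in (5.2), apply Lemma 3, and take the supremum over $y_0$:
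$$M\lesssim\sup_y\|g\|+\ln N\sup_y\big(\|r\|_*+\sqrt\varepsilon\|K\|\big)+\big(\varepsilon^{1/4}+N^{-1/2}\ln N\big)M .$$
Since $\sqrt\varepsilon\ln N\lesssim1$, the last term can be absorbed for $N\ge N_0$. ∎

## 6. Consistency

From now on assume $(D_{p+2})$. Subtract from $u_S$ the function $(1-y)u_S(x,0)+yu_S(x,1)$, and do the same for $u_L$. This preserves their sum and their bounds. So we may assume that both vanish at $y=0,1$.

**Lemma 5.** Let $1\le n\le p+1$. Let $\Phi(y)$ take values in a Banach space and satisfy
$$\|\Phi^{(n)}(y)\|\le C_1+C_2\varepsilon^{-n/2}e^{-d(y)/\sqrt\varepsilon}$$
on a cell. Then $\|(1-R)\Phi\|\lesssim C_1N^{-n}+C_2\delta^n$ on that cell. On a coarse cell, $\delta^n$ can be replaced by $N^{-\sigma}$.

*Proof.* By symmetry, take a cell $(y_{j-1},y_j)\subset(0,\frac12)$. By stability of $R$, it suffices to bound the Taylor remainder about $y_j$. This is at most $\int_y^{y_j}(t-y)^{n-1}\|\Phi^{(n)}(t)\|\,dt$. On a fine cell, use (2.1) and $n<\sigma$. On a coarse cell, the exponential term contributes $\lesssim C_2e^{-y/\sqrt\varepsilon}\le C_2N^{-\sigma}$. ∎

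Put $\eta=u-Iu$, $\eta_S=u_S-Iu_S$ and $\eta_L=u_L-Iu_L$. Let $P_n$ denote the Legendre polynomial of degree $n$, mapped to the cell in question. Let $(\cdot,\cdot)_i$ denote integration over $(x_{i-1},x_i)$.

Taylor's formula and $\int_{-1}^tP_p=(P_{p+1}-P_{p-1})/(2p+1)$ show that, on a coarse cell $i$,
$$\Pi\eta_S=A_iP_{p-1}+O(H^{p+2}),\qquad A_i(y)=-c_pH^{p+1}\partial_x^{p+1}u_S(x_i,y). \tag{6.1}$$
Here $c_p>0$ depends only on $p$. Write $b_i=b(x_i,y)$.

**Lemma 6.** The following estimates hold, with $j\le1$:
$$\sup_y\|(1-R)Iu\|_W\lesssim\delta^{p+1},\qquad \sqrt\varepsilon\|\eta_x\|_{L^2(\Omega)}+\varepsilon^{1/4}\|\partial_y(1-R)u\|_{L^2(\Omega)}\lesssim\delta^p, \tag{6.2}$$
$$\|\partial_y^j\eta(\cdot,y)\|_\infty\lesssim\delta^{p+1}m_j,\qquad\|\partial_y^j[a_y(\eta,\cdot)]\|_*\lesssim N^{-p}m_j, \tag{6.3}$$
$$a_y(\eta,w)=\sum_{i>N/2}b_iA_i(P_{p-1},w')_i+\langle r_0(y),w\rangle,\qquad\|r_0(y)\|_*\lesssim\delta^{p+1}. \tag{6.4}$$
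Under $(D_{p+4})$, both (6.3) and $\|\partial_y^jr_0\|_*\lesssim\delta^{p+1}m_j$ hold for $j\le2$.

*Proof of (6.2).* Let $v=\partial_y^{p+1}u(\cdot,y)/m_{p+1}(y)$. Then $|v|\lesssim1$ and $|v'|\lesssim1+\varepsilon^{-1}e^{-\beta x/\varepsilon}$, so $\|Iv\|_E\lesssim1$.

For $w\in X$, we have $|\Pi w|\lesssim(x+\varepsilon)^{1/2}\|w'\|$ on fine cells and $|\Pi w|\lesssim N^{1/2}\|w\|$ on coarse cells. Hence
$$|((Iv)',w)|=|(v',\Pi w)|\lesssim\|w\|+\sqrt\varepsilon\|w'\|+N^{1/2-\sigma}\|w\|.$$
Thus $\|\partial_y^{p+1}Iu\|_W\lesssim m_{p+1}$, and Lemma 5 gives the first bound.

Next, $\partial_y(1-R)u$ is the cellwise $L^2$ projection error of $u_y$. The Taylor remainder of $u_y$ used in Lemma 5, with $n=p$, is
$$\lesssim N^{-p}+\varepsilon^{-1/2}\delta^pe^{-(1-p/\sigma)d(y)/\sqrt\varepsilon}$$
on every cell. Its $L^2$ norm is $\lesssim\varepsilon^{-1/4}\delta^p$. The same argument in $x$ bounds $\eta_x$.

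*Proof of (6.3) and (6.4).* On fine cells, the mesh bounds give
$$|\eta_S|\lesssim(\sqrt\varepsilon/N)^{p+1},\qquad|\eta_L|\lesssim\delta^{p+1}e^{-(1-(p+1)/\sigma)\beta x/\varepsilon}.$$
On coarse cells, $|\eta_S|\lesssim H^{p+1}$ and $|\eta_L|\lesssim e^{-\beta x_{i-1}/\varepsilon}$. Consequently $\|\eta\|_\infty\lesssim\delta^{p+1}$, and
$$\|\eta\|_{(0,\lambda_x)}\lesssim\sqrt\varepsilon\,\delta^{p+1},\qquad\|\eta_L\|_{(\lambda_x,1)}\lesssim(H+\varepsilon)^{1/2}N^{-\sigma}.$$

Since $(\eta',w')=0$, we have
$$a_y(\eta,w)=(b\eta,w')+((c+b_x)\eta,w).$$
Now $\|w'\|_{(\lambda_x,1)}\lesssim\varrho^{-1}\|w\|_E$ and $(H+\varepsilon)^{1/2}\varrho^{-1}\lesssim N^{1/2}$. Since $\sigma\ge p+\frac32$, every contribution is $\lesssim\delta^{p+1}\|w\|_E$, except for $(b\eta_S,w')_{(\lambda_x,1)}$.

This remaining term is $\lesssim H^p\|w\|$ by an inverse inequality, which proves (6.3) for $j=0$. Replacing $b$ by $b_i$ in it and using (6.1) costs $O(H^{p+2})\|w'\|_{(\lambda_x,1)}\lesssim H^{p+1}\|w\|$. This proves (6.4).

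Finally, $\partial_y$ commutes with $I$ and $\Pi$. Differentiating the terms above $j$ times only replaces $u_S,u_L,b,c$ by their $y$-derivatives, and multiplies the bounds by $Cm_j$. Estimate (6.3) uses $p+1$ derivatives of $u$ in $x$, and (6.4) uses $p+2$. This gives the stated ranges of $j$. ∎

For odd $p$, the sum in (6.4) can be removed by a small corrector.

**Lemma 7.** Let $p$ be odd. There is $\Psi:[0,1]\to X$ with $\Psi(0)=\Psi(1)=0$ such that, for $j\le1$,
$$\|\partial_y^j\Psi\|_\infty+N^{-1}\|\partial_y^j\Psi\|_W\lesssim N^{-(p+1)}m_j, \tag{6.5}$$
$$\|a_y(\eta-\Psi,\cdot)\|_*\lesssim\delta^{p+1},\qquad\|\Psi\|_E\lesssim N^{-(p+1)}\big(1+\min\{\sqrt\varepsilon N,\varepsilon^{-1/2}\}\big). \tag{6.6}$$
Under $(D_{p+4})$, both (6.5) and $\|\partial_y^j[a_y(\eta-\Psi,\cdot)]\|_*\lesssim\delta^{p+1}m_j$ hold for $j\le2$.

*Proof. A cell problem.* For $\nu\ge0$, seek a polynomial $\xi_\nu$ of degree at most $p$ on $[-1,1]$ with
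$$\nu\xi_\nu'+\Pi\xi_\nu=P_{p-1},\qquad\xi_\nu(-1)=\xi_\nu(1). \tag{6.7}$$
This is a square linear system. For $\nu>0$, testing the homogeneous equation with $\xi'$ shows that $\xi$ is constant, hence zero. For $\nu=0$, a homogeneous solution is a multiple of $P_p$, and it vanishes because **$p$ is odd**. So $\xi_\nu$ is a rational function of $\nu$ without poles in $[0,\infty)$.

Testing (6.7) with $\xi_\nu'$ gives $\|\xi_\nu'\|\lesssim1/\nu$, and the mean of $\xi_\nu$ is that of $P_{p-1}$. So $\xi_\nu$ is also regular at $\nu=\infty$. Therefore each $(\nu\partial_\nu)^n\xi_\nu$ is bounded on $[0,\infty)$, and $\|\xi_\nu'\|\lesssim\min\{1,1/\nu\}$.

*Construction.* For $i\ge N/2$, put $\nu_i=2\varepsilon/(Hb_i)$ and $n_i=A_i\xi_{\nu_i}(1)$. Then $n_i=O(H^{p+1})$ and $n_i-n_{i-1}=O(H^{p+2})$. On coarse cell $i$, set
$$\Psi_0=A_i\xi_{\nu_i}+(n_{i-1}-n_i)\frac{x_i-x}{H}.$$
This function is continuous, with $\Psi_0(x_i)=n_i$.

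Choose a node $x^*$ with $\varepsilon\le\lambda_x-x^*\lesssim\varepsilon$. Extend $\Psi_0$ linearly from $\lambda_x$ to the value zero at $x^*$, and by zero on $[0,x^*]$. Finally, put
$$\Psi=\Psi_0-n_Nx\in X.$$
It vanishes at $y=0,1$, because every $A_i$ does.

*Size.* On coarse cells, $|\Psi_0|\lesssim H^{p+1}$ and
$$|\Psi_0'|\lesssim H^p\min\{1,(\varepsilon N)^{-1}\}+H^{p+1}.$$
On $(x^*,\lambda_x)$, we have $|\Psi_0|+\varepsilon|\Psi_0'|\lesssim H^{p+1}$, while $|w|\lesssim(\ln N)^{1/2}\|w\|_E$ for $w\in X$. These bounds give (6.5) for $j=0$ and the second estimate in (6.6).

*Residual.* For $w\in X$,
$$a_y(\Psi_0,w)=(\varepsilon\Psi_0'+b\Psi_0,w')+((c+b_x)\Psi_0,w).$$
By (6.7), the first term on coarse cell $i$ equals
$$b_iA_i(P_{p-1},w')_i+\big(O(H^{p+2})+\varepsilon\,O(H^{p+1}),\,w'\big)_i .$$
The remainders sum to $O(H^{p+1})\|w\|_E$. The same bound holds for the contribution of $(x^*,\lambda_x)$, for the zero-order term, and for $a_y(n_Nx,w)=n_N(cx-b,w)$. Subtracting from (6.4) proves (6.6).

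*Derivatives in $y$.* The cancellation above holds for every $y$, and $\partial_y\xi_{\nu_i}=-(\partial_yb_i/b_i)(\nu\partial_\nu\xi)_{\nu_i}$. So $j$ derivatives in $y$ multiply each bound by $Cm_j$. Estimate (6.5) needs only $\partial_x^{p+1}\partial_y^ju_S$, since $n_i-n_{i-1}=O(H^{p+1})$ suffices there. The residual needs $\partial_x^{p+2}\partial_y^ju_S$. ∎

For even $p$, set $\Psi=0$. Then, for every $p$, Lemmas 5–7 give
$$\|a_y(\eta-\Psi,\cdot)\|_*\lesssim e_N,\qquad\|(1-R)\Psi\|_W\lesssim\delta N^{-p}\le\delta^{p+1}. \tag{6.8}$$

## 7. Proofs of the error estimates

Let $Z:[0,1]\to X$ be $C^1$ with $Z(0)=Z(1)=0$, and put $\chi=u^N-RZ\in V$. Use Galerkin orthogonality and $(\partial_y(1-R)Z,w_y)=0$. For $w\in V$, this gives
$$a(\chi,w)=\int_0^1\Big[a_y(u-Z,w)+\langle L_y(1-R)Z,w\rangle\Big]dy+\varepsilon\big((u-Z)_y,w_y\big). \tag{7.1}$$

### Proof of Theorems 2(a) and 4(a)

Take $Z=Iu+\Psi$. By (3.1), (6.2), (6.3), (6.5) and (6.8), equation (7.1) has the form (2.2) with
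$$g=0,\qquad\sup_y\|r\|_*\lesssim e_N,\qquad\sup_y\sqrt\varepsilon\|K\|\lesssim\delta^{p+1}.$$
Here we used $\sqrt\varepsilon\,m_1\lesssim1$. Theorem 1 and coercivity give, respectively,
$$\|\chi\|_{L^\infty(\Omega)}\lesssim e_N\ln N,\qquad|||\chi|||\lesssim e_N. \tag{7.2}$$
By Lemma 2, the function $u-RZ=\eta-\Psi+(1-R)Z$ is $O(\delta^{p+1})$ pointwise. This proves Theorem 2(a) and the $L^2$ bound.

Finally, $u^N-\pi u=\chi+R\Psi$, and
$$|||R\Psi|||\lesssim\sup_y\|\Psi\|_E+\sqrt\varepsilon\|\Psi_y\|_{L^2(\Omega)}.$$
So (6.5), (6.6) and (7.2) complete the proof of Theorem 4(a). ∎

### Proof of Theorem 2(b)

Now let $Z(y)\in X$ be the one-dimensional Galerkin projection of $u(\cdot,y)$:
$$L_yZ(y)=a_y(u,\cdot)=F(y),\qquad F=f+\varepsilon u_{yy}. \tag{7.3}$$
Then $Z=Iu+\Psi+U$, where $L_yU=a_y(\eta-\Psi,\cdot)$. Differentiate this equation and use (3.1) and Lemmas 6 and 7. We get $\|\partial_y^jU\|_W\lesssim e_Nm_j$ for $j\le2$. Hence, by Lemma 2,
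$$\|\partial_y^j(u-Z)(\cdot,y)\|_\infty\lesssim e_Nm_j\qquad(j\le2). \tag{7.4}$$
Also $\|\partial_y^jF\|\lesssim m_j+\varepsilon m_{j+2}\lesssim m_j$ for $j\le p+1$. Differentiating (7.3) gives $\|\partial_y^jZ\|_W\lesssim m_j$ for $j\le p+1$.

For fixed $y$, put $B_y(t)=(L_t-L_y)Z(t)$. Then $L_yZ(t)=F(t)-B_y(t)$, and so
$$L_y[(1-R)Z](y)=[(1-R)F](y)-[(1-R)B_y](y).$$
By (3.1),
$$\|B_y^{(p+1)}(t)\|_*\lesssim|t-y|\,m_{p+1}(t)+m_p(t).$$
Apply Lemma 5 on the cell containing $y$, using $|t-y|\lesssim\sqrt\varepsilon$ if that cell is fine. This gives
$$\|[(1-R)B_y](y)\|_*\lesssim N^{-(p+1)}+\sqrt\varepsilon\,\delta^{p+1}.$$

Integrate the last term of (7.1) by parts. Then (2.2) holds with
$$g=(1-R)F-\varepsilon(u-Z)_{yy},\qquad r(y)=-[(1-R)B_y](y),\qquad K=0.$$
By Lemma 5 and (7.4), $\sup_y\|g\|\lesssim e_N$. Since $\sqrt\varepsilon\ln N\lesssim1$, Theorem 1 yields
$$\|\chi\|_{L^\infty(\Omega)}\lesssim e_N+N^{-(p+1)}\ln N.$$
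Finally, $u-RZ=(u-Z)+(1-R)Z$ is $O(e_N)$ pointwise, by (7.4) and Lemmas 2 and 5. ∎

### Proof of Theorem 3

Take $Z$ as in (7.3). This time write $Z=Iu+U$, where $L_yU=a_y(\eta,\cdot)$. By (6.3) and (3.1), $\|\partial_y^jU\|_W\lesssim N^{-p}m_j$ for $j\le1$. Lemma 5 and (6.2) then give $\|(1-R)Z\|_W\lesssim\delta^{p+1}$.

Thus (7.1) has the form (2.2), with $g=0$, $r=L_y(1-R)Z$ and $K=(\eta-U)_y$. These satisfy
$$\sup_y\|r\|_*\lesssim\delta^{p+1},\qquad\|K\|_{L^2(\Omega)}\lesssim\delta^p\|m_1\|\lesssim\varepsilon^{-1/4}\delta^p .$$

We first check that $|||u-RZ|||_b\lesssim\delta^p$. For the function and its $x$-derivative, use $u-RZ=\eta-U+(1-R)Z$ with (6.2) and (6.3). For the $y$-derivative, use $u-RZ=(1-R)u+R(\eta-U)$ with (6.2) and $\|\partial_yR(\eta-U)\|\le\|K\|$.

Split $\chi=\chi_1+\chi_2$, where $\chi_1$ solves (2.2) with datum $r$ alone and $\chi_2$ with datum $K$ alone. Coercivity gives
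$$|||\chi_1|||\lesssim\delta^{p+1},\qquad|||\chi_2|||\lesssim\sqrt\varepsilon\|K\|\lesssim\varepsilon^{1/4}\delta^p.$$
Hence $|||\chi_2|||_b\lesssim\delta^p$. It remains to bound $\varepsilon^{1/4}\|\partial_y\chi_1\|$.

On the middle strip $\lambda_y<y<1-\lambda_y$, an inverse inequality gives
$$\sqrt\varepsilon\,\|\partial_y\chi_1\|^2\lesssim N\|\chi_1\|\,|||\chi_1|||\lesssim N\delta^{2p+2}\lesssim\delta^{2p}.$$

For the strip $y<\lambda_y$, Theorem 1 gives
$$\sup_y\|\chi_1(\cdot,y)\|_W\lesssim M_1:=N^{1/2}\delta^{p+1}\ln N.$$
Let $w=\chi_1-(y/\lambda_y)\chi_1(\cdot,\lambda_y)$ on this strip and $w=0$ elsewhere. Then $w\in V$, and
$$\varepsilon\|w_y\|^2=\varepsilon(\partial_y\chi_1,w_y)=\int_0^{\lambda_y}\langle r-L_y\chi_1,w\rangle\,dy\lesssim\lambda_yM_1^2 .$$
Therefore, on this strip,
$$\sqrt\varepsilon\,\|\partial_y\chi_1\|^2\lesssim\Big(\frac{\lambda_y}{\sqrt\varepsilon}+\frac{\sqrt\varepsilon}{\lambda_y}\Big)M_1^2\lesssim N\delta^{2p+2}(\ln N)^3\lesssim\delta^{2p}.$$
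The strip $y>1-\lambda_y$ is treated in the same way. ∎

### Proof of Theorem 4(b)

In both cases, for large $N$, the rectangle $Q$ lies in the coarse region and $\partial_x^{p+1}u_L$ is negligible on $Q$. So for $(x_i,y)\in Q$, the numbers $A_i(y)$ have one sign and satisfy $|A_i|\gtrsim H^{p+1}$.

*Even $p$ and $\varepsilon\le N^{-2}$.* Fix smooth, nonzero $\psi_1,\psi_2\ge0$ such that $\psi_1(x)\psi_2(y)$ has compact support in the interior of $Q$. Let $w_1=\psi_1(x_i)(P_p-1)$ on cell $i$. Since $p$ is even, $w_1$ vanishes at all nodes, so $w_1\in X$. Let $w_2$ be the piecewise linear interpolant of $\psi_2$, and set $w=w_1w_2\in V$. Then $|||w|||\lesssim1$.

We claim that
$$|a(v,w)|\lesssim\|v\|\qquad(v\in V). \tag{7.5}$$
The reaction term is clear. The diffusion term is $\lesssim\varepsilon N^2\|v\|$ by inverse inequalities. For convection, fix $y$. Since $(v_x,P_p)_i=0$,
$$(bv_x,w_1)=-\sum_ib_i\psi_1(x_i)\big(v(x_i,y)-v(x_{i-1},y)\big)+O(\|v(\cdot,y)\|).$$
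Summation by parts bounds the sum by $CH\sum_{i\ge N/2}|v(x_i,y)|\lesssim\|v(\cdot,y)\|$. This proves (7.5).

Now use (7.1) with $Z=Iu$, Lemma 6, and $\int_{-1}^1P_{p-1}P_p'=2$:
$$a(u^N-\pi u,w)=2\int_0^1w_2(y)\sum_ib_iA_i\psi_1(x_i)\,dy+O(\delta^{p+1}).$$
The main term has modulus $\gtrsim NH^{p+1}\simeq N^{-p}$, whereas $\delta^{p+1}=o(N^{-p})$. By (7.5), $\|u^N-\pi u\|\gtrsim N^{-p}$. Since $\|u-\pi u\|\lesssim\delta^{p+1}$, we also get $\|u-u^N\|\gtrsim N^{-p}$.

*Odd $p\ge3$ and $\varepsilon=N^{-1}$.* The numbers $\nu_i$ stay in a compact subset of $(0,\infty)$. By (6.7), $\xi_\nu$ is not constant, because $P_{p-1}$ is not. The construction of $\Psi$ therefore gives $\|\Psi_x\|_{L^2(Q)}\gtrsim H^p$. From $u^N-\pi u=\chi+R\Psi$, (6.8) and (7.2), we conclude that
$$|||u^N-\pi u|||\ge\sqrt\varepsilon\,\|\Psi_x\|-C\delta^{p+1}\gtrsim N^{-(p+1/2)}.\qquad∎$$

## References

1. M. Ainsworth, Dispersive behaviour of high order finite element schemes for the one-way wave equation, *J. Comput. Phys.* 259 (2014).
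2. V. B. Andreev, Pointwise approximation of corner singularities for singularly perturbed elliptic problems with characteristic layers, *Int. J. Numer. Anal. Model.* 7 (2010), 416–427.
3. N. Yu. Bakaev, M. Crouzeix, V. Thomée, Maximum-norm resolvent estimates for elliptic finite element operators on nonquasiuniform triangulations, *M2AN* 40 (2006), 923–937.
4. Y. Cheng, M. Stynes, The local discontinuous Galerkin method for a singularly perturbed convection-diffusion problem with characteristic and exponential layers, arXiv:2209.10143.
5. G. Da Prato, P. Grisvard, Sommes d'opérateurs linéaires et équations différentielles opérationnelles, *J. Math. Pures Appl.* 54 (1975).
6. S. Franz, *Uniform Error Estimation for Convection-Diffusion Problems*, Habilitation thesis, TU Dresden, arXiv:1403.0407.
7. S. Franz, N. Kopteva, Green's function estimates for a singularly perturbed convection-diffusion problem, *J. Differential Equations* 252 (2012), 1521–1545.
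8. S. Franz, T. Linß, Superconvergence analysis of the Galerkin FEM for a singularly perturbed convection-diffusion problem with characteristic layers, *Numer. Methods Partial Differential Equations* 24 (2008).
9. S. Franz, G. Matthies, Convergence on layer-adapted meshes and anisotropic interpolation error estimates of non-standard higher order finite elements, *Appl. Numer. Math.* 61 (2011), 723–737.
10. S. Franz, H.-G. Roos, Error estimation in a balanced norm for a convection-diffusion problem with two different boundary layers, *Calcolo* 51 (2014), 423–440.
11. S. Franz, H.-G. Roos, Superconvergence of a Galerkin FEM for higher-order elements in convection-diffusion problems, arXiv:1307.7543.
12. R. B. Kellogg, M. Stynes, Corner singularities and boundary layers in a simple convection-diffusion problem, *J. Differential Equations* 213 (2005); sharpened bounds in *Appl. Math. Lett.* 20 (2007).
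13. E. O'Riordan, G. I. Shishkin, Parameter uniform numerical methods for singularly perturbed elliptic problems with parabolic boundary layers, *Appl. Numer. Math.* 58 (2008).
14. H.-G. Roos, Layer-adapted meshes: Milestones in 50 years of history, arXiv:1909.08273.
15. R. Verfürth, Robust a posteriori error estimates for stationary convection-diffusion equations, *SIAM J. Numer. Anal.* 43 (2005).
16. J. Zhang, L. Mei, Y. Chen, Pointwise estimates of the SDFEM for convection-diffusion problems with characteristic layers, *Appl. Numer. Math.* 64 (2013), 19–34.
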